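\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\bigskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\sh}{\mathcal}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sv}{^{\sigma\vee}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\title{Gorenstein Liaison and General Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Casanellas, Drozd and Hartshorne described the Gorenstein liaison classes in
codimension two on a normal arithmetically Gorenstein scheme by filtrations of
$\sh N$-type resolutions. We give a short proof of their criterion that does not
use Rao's theorem. All the links are obtained at once, by comparing a filtration
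with a flag of general elements. The proof needs no locally Cohen--Macaulay
hypothesis, and it separates even from odd liaison. It also brings out a
condition of exactness on global sections, which is missing from the original
statement and which we show to be indispensable.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Complete intersection liaison, put on its modern footing by Peskine and Szpiro
\cite{PS}, is governed in codimension two by Rao's theorem: even liaison classes
correspond to stable equivalence classes of certain sheaves \cite{R}, \cite{HK},
\cite{H1}. For the wider notion of Gorenstein liaison \cite{S}, \cite{M}, the
corresponding result on a normal arithmetically Gorenstein scheme $X$ is the main
theorem of Casanellas, Drozd and Hartshorne \cite[5.1]{CDH}. It describes the
class of a subscheme through extensions by rank two arithmetically
Cohen--Macaulay (ACM) sheaves and by the duals of their syzygies. Somasundaram
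\cite{So} has recently developed these methods over more general rings and
applied them to the question whether every ACM scheme is glicci.

The original proof, outlined also in \cite{H2}, has three substantial parts. The
first is Rao's theorem. The second, which relies on the first, removes one rank
two subsheaf from a resolution by lifting sections and then perturbing them
\cite[3.4]{CDH}. The third follows a filtration through the operation of taking
the dual of the syzygy sheaf \cite[4.1, 4.2, 4.5, 5.2]{CDH}, so that an induction
with several cases can bring each factor into a position where it can be removed.
The algebraic treatment in \cite[\S\S5--6]{So} also goes through Rao's theorem.

We replace the first two parts by one construction, and do without the third.
Suppose that an ideal $I$ is written as $P/A_0$, where
$A_0\supset A_1\supset\dots\supset A_m=0$ is a filtration whose factors are
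orientable maximal Cohen--Macaulay modules of rank two. Take general elements of
$P$ of large degree, and let $F_j$ be the span of the first $2j$. Then each
$P/(A_j+F_j)$ is a twisted ideal, and two consecutive ones are both linked to the
annihilator of $P/(A_j+F_{j+1})$. This chain runs from $I$ to $P/F_m$, which no
longer involves $A_0$. So all ideals obtained from $P$ in this way are evenly
linked $(3.4)$. One pushout turns this symmetric criterion into the filtration of
\cite{CDH}.

Our statement $(5.1)$ is stronger than the original in two respects: the
subschemes need not be locally Cohen--Macaulay, and the parity of the liaison is
identified. It also contains one correction: the filtration must remain exact on
graded global sections. This is automatic for ACM subschemes, but in general the
``if'' part of \cite[5.1]{CDH} is false without it $(6.1)$. The consequences
\cite[5.3, 5.4, 5.5]{CDH} hold as stated, and we prove them too.

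Several ingredients come from earlier work. The shape of the criterion $(3.4)$,
with fibered products for transitivity, is modelled on the criterion of
Casanellas and Hartshorne for biliaison \cite[3.1]{CH}. Trading given sections
for general ones is the method of \cite[3.4]{CH} and of the usual proofs of Rao's
theorem. Reading one cokernel in two ways to get two links is the idea behind
\cite[3.4]{CDH}. The material of \S2 is classical, and $(3.3)$ is the mapping
cone argument of \cite[3.2]{CDH}; we include proofs of both. What we add is the
criterion $(3.4)$, its explicit chain of links, and the direct passage $(4.2)$
from it to filtrations.

The standard facts that we quote are listed in \S1. In \S2 we construct
resolutions and choose general elements. Even liaison is characterized in \S3,
and the result is put in filtered form in \S4. The main theorem and its
corollaries are in \S5, and the example is in \S6.

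\section{Liaison}

We work with graded modules until \S5.

\head{Hypotheses 1.1.} Throughout, $X\subseteq{\mathbb P}^n_k$ is a normal
arithmetically Gorenstein (AG) scheme of dimension at least $2$. Its homogeneous
coordinate ring $R$ is thus a normal Gorenstein domain of dimension at least $3$,
with irrelevant ideal $\fm$. We take $k$ infinite; for finite fields see $(2.4)$.
Modules are finitely generated and graded, maps have degree zero, and
$M^\vee=\Hom(M,R)$. We abbreviate maximal Cohen--Macaulay to MCM.

By an {\em unmixed ideal} we mean a proper homogeneous ideal all of whose
associated primes have height two. These are the ideals of the nonempty
subschemes of pure codimension two in $X$ without embedded components. An unmixed
ideal $J$ is {\em Gorenstein} if $R/J$ is a Gorenstein ring.

\head{Definition 1.2.} Unmixed ideals $I,K$ are {\em linked} if $K=J:I$ and
$I=J:K$ for some Gorenstein ideal $J$. Chains of links define {\em $G$-liaison}
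on $X$, and chains of even length define {\em even $G$-liaison}. A subscheme is
{\em glicci} on $X$ if its $G$-liaison class contains an ideal generated by two
forms.

\head{Proposition 1.3.} {\em If $I$ is unmixed and $J\subsetneq I$ is Gorenstein,
then $J:I$ is unmixed and $J:(J:I)=I$.}

\pf See \cite{PS}, \cite{S} or \cite[\S5.2]{M}. \eop

\head{Remark 1.4.} Apart from $(1.3)$, the proof of the main theorem uses only
the depth lemma and the following standard facts
\cite[\S\S1.4, 3.3, 3.5]{BH}, \cite[\S4]{B}.
\begin{itemize}
\item[a)] If $M_\fp\ne0$, the largest $i$ with $\Ext^i(M,R)_\fp\ne0$ is
$\dim R_\fp-\depth M_\fp$. In particular $E$ is MCM if and only if
$\Ext^i(E,R)=0$ for all $i>0$. In that case $E$ is reflexive and $E^\vee$ is MCM.
An ideal $J$ of height two is Gorenstein if and only if $\Ext^i(R/J,R)$ is zero
for $i>2$ and cyclic for $i=2$; this cyclic module is then a twist of $R/J$.
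\item[b)] A torsion-free module is free {\em in codimension one}, that is, at all
primes of height $\le1$. It is reflexive if and only if it has depth $\ge2$ at
all primes of height $\ge2$.
\item[c)] A torsion-free module $M$ of rank $r$ is called {\em orientable} if
$(\bigwedge^rM)^{\vee\vee}$ is a twist of $R$. Ideals of height two are
orientable, and so are duals of orientable modules. If two terms of a short exact
sequence of torsion-free modules are orientable, so is the third.
\end{itemize}
By the depth lemma, a proper ideal $Q$ of height $\ge2$ is unmixed exactly when
\begin{equation}
\depth Q_\fp\ge2\quad\mbox{for all primes $\fp$ of height $\ge3$.}\tag{T}
\end{equation}
As in \cite{H1}, we consider this condition for modules $Q$ of any rank. It holds
for reflexive modules and is preserved by extensions.

\section{Resolutions and general elements}

This section contains the Serre correspondence and a form of Bourbaki's theorem
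\cite[\S4, no.~9]{B}.

\head{Definition 2.1.} A {\em block} is an orientable MCM module of rank two,
possibly free. An {\em $\sh N$-type resolution} of a module $M$ is an exact
sequence
\[
0\to L\to N\to M\to0
\]
with $L$ free and $\Ext^1(N,R)=0$.

\bigskip
Any finite set of homogeneous generators of $\Ext^1(M,R)$ defines such an
extension, since it makes $L^\vee\to\Ext^1(M,R)$ surjective. If $M$ is an unmixed
ideal, then $N$ is torsion-free and orientable and satisfies (T). At primes of
height two $N$ has depth $2$ by $(1.4$a$)$. So $N$ is reflexive.

\head{Proposition 2.2.} a) {\em A Gorenstein ideal $J$ has an $\sh N$-type
resolution $0\to R(-a)\to E\to J\to0$ in which $E$ is a block.}

b) {\em Let $I$ be an unmixed ideal and $E$ a block. Let
$E\to I(c)\to T\to0$ be exact, where $T$ is nonzero and vanishes in codimension
one. Then $I$ is linked to $\ann T$.}

\pf We use $\Ext^i(J,R)=\Ext^{i+1}(R/J,R)$ for $i\ge1$.

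a) Take the extension defined by a generator of the cyclic module $\Ext^1(J,R)$.
Then $E$ is orientable of rank two, and $\Ext^i(E,R)=0$ for all $i>0$.

b) Write the image of $E$ as $J(c)$. Then $J\subsetneq I$ has height two. The
kernel of $E\to J(c)$ is reflexive by the depth lemma, and is orientable of rank
one, so it is free. Hence $\Ext^1(J,R)$ is cyclic and $\Ext^i(J,R)=0$ for $i>1$,
so $J$ is Gorenstein. Since $\ann T=J:I$, we conclude by $(1.3)$. \eop

\head{Lemma 2.3.} {\em Let $P$ be generated in degrees less than $d$, and let $Q$
be a torsion-free quotient of $P$ of rank $r\ge1$. For general elements
$x_1,x_2,\dots$ of $P_d$ the following hold.}
\begin{itemize}
\item[a)] {\em $Q/(x_1,\dots,x_{r+1})$ is nonzero and vanishes in codimension
one.}
\item[b)] {\em Suppose that $r\ge2$ and that $Q$ is orientable and satisfies}
(T). {\em Then $x_1,\dots,x_{r-1}$ span a free submodule of $Q$, and
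$Q/(x_1,\dots,x_{r-1})$ is a twist of an unmixed ideal.}
\end{itemize}

\pf The sheaf $\widetilde Q(d)$ is generated by $P_d$, and it is locally free on
an open set $U\subseteq X$ whose complement has codimension $\ge2$. For
$j=r\pm1\ge1$, the $r\times j$ matrices of less than maximal rank have
codimension two. So the points $(u,x_1,\dots,x_j)$ of $U\times P_d^{\,j}$ at
which the vectors $x_i(u)$ have less than maximal rank also form a set of
codimension two. Its fiber over a general point of $P_d^{\,j}$ has dimension at
most $\dim X-2$. Passing to the affine cone, we find that in codimension one
$x_1,\dots,x_{r+1}$ generate $Q$ and $x_1,\dots,x_{r-1}$ are part of a basis.
Since the $x_i$ lie in $\fm P$, both quotients in the statement need at least $r$
generators. This proves a).

In b) we now have an exact sequence $0\to R(-d)^{r-1}\to Q\to Q'\to0$, with $Q'$
free of rank one in codimension one. By the depth lemma, $Q'$ has positive depth
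at primes of height two and satisfies (T). Thus $Q'$ is torsion-free and
orientable, and it embeds in $Q'^{\vee\vee}\cong R(c)$ with equality in
codimension one. The resulting ideal is proper because $Q'$ is not cyclic, and it
is unmixed by (T). \eop

\head{Remark 2.4.} The lemma is the only place where $k$ has to be infinite. We
apply it to finitely many $Q$ at a time, and it does not matter whether the $x_i$
have equal degrees. In this form it holds over a finite field as well, as
follows.

Choose the $x_i$ one by one. After dividing by those already chosen, we need a
homogeneous $z\in\fm P$ that is nonzero in $Q\otimes\kappa(\fp)$ for two kinds of
pairs $(Q,\fp)$:
\begin{itemize}
\item[$(\alpha)$] finitely many quotients $Q$ of rank $\ge2$, with all $\fp$ of
height $\le1$;
\item[$(\beta)$] finitely many further pairs, with $\fp$ homogeneous of height
$\le1$ and $Q_\fp\ne0$ (these arise in choosing $x_r$ and $x_{r+1}$).
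\end{itemize}
A pair with $\fp$ homogeneous excludes a subspace of $P_d$ whose codimension
tends to infinity with $d$, because $\dim R/\fp\ge2$. By counting, any finite set
of such pairs can be satisfied in large degree. Choose $u\in\fm P$ that is not
torsion in any $Q$ of $(\alpha)$. Then choose $v\in\fm P$ that is independent of
$u$ in each of these $Q$, and that satisfies $(\beta)$ and the finitely many
pairs of $(\alpha)$ at which $u$ vanishes. Let $\Sigma$ be the finite set
consisting of $(\beta)$ and the pairs of $(\alpha)$ at which $u,v$ are dependent.
Fix a form $h\in\fm$ outside the primes of $\Sigma$, and put $z=h^ev+gu$ with $g$
a form of the appropriate degree. Each pair of $\Sigma$ excludes at most one
class of $g$ modulo $\fp$. All other pairs are satisfied if $g$ avoids the
minimal primes of $h$. For $e\gg0$ the same count provides such a $g$.

\section{Even Gorenstein liaison}

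Here we define an equivalence relation on all modules, and show that on unmixed
ideals it is even $G$-liaison.

\head{Definition 3.1.} A module is {\em $2$-layered} if it has a finite
filtration in which each factor is a block or is free. We write $M\approx M'$ if
there are an integer $a$ and exact sequences
\[
0\to A\to P\to M\to0,\qquad 0\to B\to P\to M'(a)\to0
\]
with the same middle term and with $A,B$ $2$-layered.

\bigskip
The $2$-layered modules are orientable and MCM, and they are closed under twists
and extensions. If $P\to M'$ and $P'\to M'$ are surjections with $2$-layered
kernels, so are the two projections of $P\times_{M'}P'$. Hence $\approx$ is an
equivalence relation. For an $\sh N$-type resolution as in $(2.1)$ we have
$N\approx M$.

A free factor $L$ of a $2$-layered module $A$ lifts to a submodule of $A$. The
quotient $A/L$ is filtered by the remaining factors, so it is MCM, and
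$A\cong L\oplus A/L$. Thus {\em every $2$-layered module is the direct sum of a
free module and a module filtered by nonfree blocks.}

\head{Definition 3.2.} We denote by $N^\sigma$ the kernel of a minimal free cover
$F\to N$. When $\Ext^1(N,R)=0$, dualizing gives an exact sequence
\begin{equation}\label{syz}
0\to N^\vee\to F^\vee\to N\sv\to0 .
\end{equation}
If $N$ is also reflexive, a second dualization shows that $\Ext^1(N\sv,R)=0$.

\head{Proposition 3.3.} {\em Let $0\to L\to N\to I\to0$ be an $\sh N$-type
resolution of an unmixed ideal. Then $K\approx N\sv$ for every ideal $K$ linked
to $I$.}

\pf Let $K=J:I$ with $J$ Gorenstein, and take
$0\to R(-a)\stackrel{s}{\to}E\to J\to0$ as in $(2.2$a$)$. Since $\Ext^1(E,L)=0$,
the map $E\to J\subset I$ lifts to $N$. The lift restricts to a map
$\lambda:R(-a)\to L$. If $D\subset N$ is the inverse image of $J$, then
\[
0\to R(-a)\xrightarrow{(s,-\lambda)}E\oplus L\to D\to0
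\]
is exact. Since $N/D=I/J$ vanishes in codimension one, $D^\vee=N^\vee$. So the
dual map $E^\vee\oplus L^\vee\to R(a)$ has kernel $N^\vee$. To find its image,
consider the commutative square
\[
\begin{CD}
L^\vee @>>> \Ext^1(I,R)=\Ext^2(R/I,R)\\
@V{\lambda^\vee}VV @VVV\\
R(a) @>>> \Ext^1(J,R)=\Ext^2(R/J,R).
\end{CD}
\]
Both rows are surjective. The lower one identifies $\omega=\Ext^2(R/J,R)$ with
$(R/J)(a)$, and its kernel is $s^\vee(E^\vee)=J(a)$. On $R/J$-modules the functor
$\Ext^2_R(-,R)$ is left exact, hence isomorphic to $\Hom(-,\omega)$. So the right
vertical map has image $0:_\omega I=(K/J)(a)$. This gives an exact sequence
\[
0\to N^\vee\to E^\vee\oplus L^\vee\to K(a)\to0 .
\]
Form the pushout of its first map with the first map of \eqref{syz}. The pushout
maps onto $K(a)$ with kernel $F^\vee$, and onto $N\sv$ with kernel
$E^\vee\oplus L^\vee$. Both kernels are $2$-layered. \eop

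\head{Theorem 3.4.} {\em Two unmixed ideals $I,I'$ are in the same even
$G$-liaison class if and only if $I\approx I'$.}

\pf By $(3.3)$, two ideals linked to the same ideal are equivalent under
$\approx$. This proves the ``only if'' part.

Conversely, let $P/A\cong I$ and $P/B\cong I'(a)$ with $A,B$ $2$-layered. After
adding the same free summand to $A$, $B$ and $P$, we may assume that
$\rank A=\rank B=2m>0$. Splitting off the free factors and grouping them in
pairs, we obtain a filtration
\[
A=A_0\supset A_1\supset\dots\supset A_m=0
\]
whose factors are blocks, and a similar filtration $(B_j)$ of $B$. The module
$P/A_j$ is an extension of $I$ by $A/A_j$. So it is torsion-free and orientable
of rank $2j+1$, and satisfies (T). The same is true of $P/B_j$.

Choose $x_1,x_2,\ldots\in P_d$ as in $(2.3)$ for all these quotients at once, and
put $F_j=(x_1,\dots,x_{2j})\subseteq P$. By $(2.3$b$)$ there are unmixed ideals
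$I_0=I,I_1,\dots,I_m$ with
\[
P/(A_j+F_j)\cong I_j(c_j).
\]
For $0\le j<m$, the module $T_j=P/(A_j+F_{j+1})$ is nonzero and vanishes in
codimension one, by $(2.3$a$)$. It is a cokernel in two ways:
\[
\begin{array}{ccccccc}
R(-d)^2&\longrightarrow&P/(A_j+F_j)&\longrightarrow&T_j&\longrightarrow&0,\\[4pt]
A_j/A_{j+1}&\longrightarrow&P/(A_{j+1}+F_{j+1})&\longrightarrow&T_j&
\longrightarrow&0.
\end{array}
\]
The modules on the left are blocks, so by $(2.2$b$)$ both $I_j$ and $I_{j+1}$ are
linked to $\ann T_j$. Hence $2m$ links join $I$ to the ideal $I_m$ given by
$P/F_m$. The same argument with $B$ in place of $A$ joins $I'$ to this same ideal
by $2m$ links. \eop

\head{Remark 3.5.} If $A$ and $B$ are free, every link in this chain is made by a
complete intersection. So the harder direction of Rao's theorem is a special case
of the construction.

\section{Syzygies and filtrations}

The two kinds of factors that occur in \cite{CDH} come from the two kernels $A$
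and $B$ in $(3.1)$. Following \cite[4.4]{CDH}, we say that a nonfree block $E$ is
of {\em type} (i), and that $E\sv$ is then of {\em type} (ii). Modules of either
type are orientable and MCM. The zero module counts as filtered, with no factors.

\head{Lemma 4.1.} {\em Consider exact sequences $0\to B\to F\to V\to0$ in which
$B$ is $2$-layered, $F$ is free, and $V$ is filtered by modules of type} (ii).
{\em Every $2$-layered $B$ occurs in such a sequence, and so does every $V$
filtered by modules of type} (ii).

\pf For a single factor of type (i) or (ii), use \eqref{syz} with $N$ a nonfree
block, noting that duality permutes the nonfree blocks. For $B$ free, take $F=B$.
The general case follows by the horseshoe construction. Given
$0\to V'\to V\to V''\to0$, the map $F''\to V''$ lifts to $V$ because $F''$ is
free. Given $0\to B'\to B\to B''\to0$, the map $B'\to F'$ extends to $B$ because
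$\Ext^1(B'',F')=0$. In either case take $F=F'\oplus F''$ and apply the snake
lemma. \eop

\head{Proposition 4.2.} {\em Let $H$ be a module with $\Ext^1(H,R)=0$. Then
$M\approx H$ if and only if some twist of $M$ has an $\sh N$-type resolution
whose middle term $N'$ has submodules $A\subseteq P\subseteq N'$ such that $A$ is
$2$-layered, $P/A\cong H$, and $N'/P$ is filtered by modules of type} (ii).

\pf Suppose that $P/A\cong H$ and $P/B\cong M(a)$ with $A,B$ $2$-layered. Take
$0\to B\to F\to V\to0$ as in $(4.1)$, and let $N'$ be the pushout of $B\to P$ and
$B\to F$. Then $N'/F\cong M(a)$ and $N'/P\cong V$. The functor $\Ext^1(-,R)$
vanishes on $A$, $H$ and $V$, and therefore on $N'$.

Conversely, apply $(4.1)$ to $V=N'/P$ and lift $F\to V$ to $N'$. Then $P\oplus F$
maps onto $N'$ with kernel isomorphic to $B$, and onto $H$ with kernel
$A\oplus F$. So $M\approx N'\approx H$. \eop

\section{The main theorem}

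We now pass to sheaves. Sheafification and
$H^0_*=\bigoplus_tH^0(X,-\otimes\sh O_X(t))$ identify the modules of depth $\ge2$
at $\fm$ with the coherent sheaves that have no closed associated point. Free
modules correspond to {\em dissoci\'e} sheaves, and MCM modules to {\em ACM}
sheaves. Orientability, the operation $\sigma$, and the types (i) and (ii) are
carried over in the same way. The functor $H^0_*$ preserves every short exact
sequence whose first term is ACM, since that term has $H^1_*=0$.

In particular, if $N$ corresponds to $\sh N$, then
$\Ext^1(N,R)=\bigoplus_t\Ext^1(\sh N,\sh O_X(t))$. By the local-to-global
sequence and Serre's theorems for $t\gg0$, this module is zero exactly when
$H^1_*(\sh N^\vee)=0$ and $\sh Ext^1(\sh N,\sh O_X)=0$. Those are the two
conditions imposed in \cite[2.4]{CDH}. So the $\sh N$-type resolutions of an
ideal sheaf in the sense of that paper are the sheafifications of ours.

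\head{Theorem 5.1.} {\em Let $C,C'$ be subschemes of pure codimension two,
without embedded components, of the normal} AG {\em scheme $X$. Let
$0\to\sh L\to\sh N\to\sh I_C\to0$ be an $\sh N$-type resolution, and let
$\sh N=\sh N_0\oplus\sh M_0$, where $\sh M_0$ is dissoci\'e and $\sh N_0$ has no
nonzero dissoci\'e summand. Then $C'$ belongs to the $G$-liaison class of $C$ on
$X$ if and only if there are an $\sh N$-type resolution and an exact sequence
\[
0\to\sh L'\to\sh N'\to\sh I_{C'}(a')\to0,\qquad
0\to\sh E_1\oplus\sh L_1\to\sh N'\to\sh G\to0,
\]
with $\sh L_1$ dissoci\'e and $\sh E_1$} ACM {\em of rank two, together with a
filtration $0=\sh G_0\subseteq\dots\subseteq\sh G_\ell=\sh G$ and an index
$1\le r\le\ell$, such that}
\begin{itemize}
\item[1)] {\em $\sh G_i/\sh G_{i-1}$ is of type} (i) {\em for $i<r$;}
\item[2)] {\em $\sh G_r/\sh G_{r-1}$ is $\sh N_0$ or $\sh N_0\sv$;}
\item[3)] {\em $\sh G_i/\sh G_{i-1}$ is of type} (ii) {\em for $i>r$;}
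\item[4)] {\em $H^0_*(\sh G)\to H^0_*(\sh G/\sh G_r)$ is surjective.}
\end{itemize}
{\em More precisely, such data exist with the factor $\sh N_0$ (resp.\
$\sh N_0\sv$) if and only if an even (resp.\ odd) number of links joins $C$ to
$C'$.}

\pf Let $I,I',N,N_0$ be the modules corresponding to
$\sh I_C,\sh I_{C'},\sh N,\sh N_0$. Link $I$ to an ideal $K$ by any complete
intersection properly contained in $I$. Then $I\approx N\approx N_0$, and
$K\approx N\sv=N_0\sv$ by $(3.3)$. By $(3.4)$, an even (resp.\ odd) number of
links joins $C$ to $C'$ if and only if $I'\approx H$, where $H=N_0$ (resp.\
$H=N_0\sv$). In both cases $H$ is reflexive and orientable with $\Ext^1(H,R)=0$,
by $(2.1)$ and $(3.2)$. So $(4.2)$ applies, and it remains to match its condition
with that of the theorem.

Given $A\subseteq P\subseteq N'$ as in $(4.2)$, write $A=L_1\oplus A'$ with $L_1$
free and $A'$ filtered by modules of type (i). Put $G=N'/L_1$, add $E_1=R^2$ to
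the first two terms of the resolution, and sheafify. Conditions 1)--3) are clear.
Condition 4) holds because its map is the surjection $G\to N'/P$, both modules
having depth $\ge2$ at $\fm$.

Conversely, suppose given the data of the theorem. The sheaf $\sh E_1$ is
orientable, because $\sh N'$ and all its other factors are. Let
$A\subseteq P\subseteq N'=H^0_*(\sh N')$ be the modules of sections of the
inverse images of $\sh G_{r-1}$ and $\sh G_r$. Since $H^0_*$ preserves sequences
with ACM first term, $A$ is $2$-layered, $P/A\cong H$, and $H^0_*(\sh G/\sh G_r)$
is filtered by modules of type (ii). For the same reason $N'$ maps onto
$H^0_*(\sh G)$. So 4) gives $N'/P=H^0_*(\sh G/\sh G_r)$, as needed. \eop

\head{Remark 5.2.} Condition 4) says that the filtration of sheaves comes from a
filtration of modules with the corresponding factors. It is not written in
\cite[5.1]{CDH}. The proof there takes syzygies along the filtration by means of
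\cite[4.1d]{CDH}, whose hypothesis $H^1_*=0$ can fail for $\sh G_r$. When $C$ is
ACM, and in particular when $\dim X=2$, the sheaf $\sh G_r$ is ACM and 4) is
automatic.

When $\dim X\ge3$, condition 4) is exactly what is needed. Assume 1)--3), and let
$\sh H=\sh G_r/\sh G_{r-1}$. The finite length module
$H^1_*(\sh H)=H^1_*(\sh G_r)$ maps onto $H^1_*(\sh G)=H^1_*(\sh I_{C'}(a'))$, and
4) says that this map is bijective. On the other hand, $\approx$ preserves
$H^1_*$ up to twist, because ACM sheaves have $H^1_*=H^2_*=0$. So a given
filtration satisfies 4) if and only if $I'\approx H$.

\bigskip
We now deduce the other results of \cite[\S5]{CDH}. A module or sheaf is {\em
double-layered} if it has a filtration with factors of type (i) followed by
factors of type (ii). Two sheaves are {\em stably equivalent} if they become
isomorphic after dissoci\'e summands are added.

\head{Corollary 5.3.} {\em The subscheme $C'$ is glicci on $X$ if and only if it
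has an $\sh N$-type resolution whose middle term is the direct sum of a
double-layered sheaf and a dissoci\'e sheaf.}

\pf For a complete intersection, the Koszul resolution gives $N_0=N_0\sv=0$. So
$C'$ is glicci if and only if $I'\approx0$. Apply $(4.2)$ with $H=0$. The free
summand of $A$ splits off from $N'$, since the quotient by it is MCM. \eop

\head{Corollary 5.4.} {\em All} ACM {\em subschemes of codimension two are glicci
on $X$ if and only if all orientable} ACM {\em sheaves are stably equivalent to
double-layered sheaves.}

\pf The first condition says that $I\approx0$ for the ideal $I$ of every such
subscheme. An $\sh N$-type resolution of an MCM module splits, so by $(4.2)$ the
second condition says that $M\approx0$ for every orientable MCM module $M$. Each
such $I$ is equivalent to some such $M$, namely the middle term of its
$\sh N$-type resolution. Each such $M$ is equivalent to some such $I$, by
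$(2.3$b$)$ applied to $M\oplus R^2$ and the depth lemma. \eop

\head{Corollary 5.5.} {\em Suppose that $\dim X=3$, and that every orientable}
ACM {\em sheaf is stably equivalent to a sheaf filtered by factors of type} (i).
{\em Then the Rao module $H^1_*(\sh I_C)$, up to twist, is a complete invariant
of the even $G$-liaison class of a curve $C\subset X$.}

\pf It is an invariant by $(3.4)$, since $\approx$ preserves $H^1_*$ up to twist.
For the converse, take a free presentation $F_1\to F_0\to M\to0$ of
$M=H^1_*(\sh I_C)$. As $M$ has finite length, we get an exact sequence
$0\to\sh Z\to\sh F_1\to\sh F_0\to0$, with $H^1_*(\sh Z)=M$ and $H^2_*(\sh Z)=0$.
The map $F_0\to M$ is an element of $\Ext^1(\sh F_0,\sh I_C)$ whose image in
$\Ext^1(\sh F_1,\sh I_C)$ is zero. So it comes from a map $\sh Z\to\sh I_C$, and
this map is bijective on $H^1_*$. Add a dissoci\'e sheaf $\sh L$ to make
$\sh Z\oplus\sh L\to\sh I_C$ surjective on $H^0_*$. The kernel is orientable and
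has $H^1_*=H^2_*=0$, so it is ACM. By hypothesis it becomes $2$-layered once
$\sh L$ is enlarged. Thus $I_C\approx H^0_*(\sh Z)$. The right side was built
from $M$ alone, so $(3.4)$ completes the proof. \eop

\section{An example on the quadric threefold}

\noindent{\bf Example 6.1.} We show that conditions 1)--3) of $(5.1)$ alone do
not imply that $C$ and $C'$ are in the same $G$-liaison class, even for locally
Cohen--Macaulay curves.

Let $X$ be a nonsingular quadric in ${\mathbb P}^4$ over an algebraically closed
field. By $(2.2$a$)$ a line on $X$ gives a block $E$, which is not free because
the ideal of the line needs three generators. Choose a twist $V$ of $E\sv$ that
admits a nonzero map $\varphi:V\to R$, and choose $t$ with
$\varphi(V)\not\subseteq\fm^t$. Let $F\to\fm^t$ be a minimal free cover, and put
\[
Z=\ker(F\to R),\qquad G=\ker(F\oplus V\to R).
\]
Since $\sh F\to\sh O_X$ is surjective, there is an exact sequence of sheaves
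\[
0\to\sh Z\to\sh G\to\sh V\to0,
\]
with $\sh V$ of type (ii). The defining sequences give
\[
H^1_*(\sh Z)=R/\fm^t,\qquad H^1_*(\sh G)=R/(\fm^t+\varphi(V)).
\]

The modules $Z$ and $G$ are reflexive and orientable. They have $\Ext^1(-,R)=0$,
because $\dim R=4$ and so $\Ext^3(-,R)$ vanishes on modules of finite length.
Every map from $Z$ to a twist of $R$ extends to $F$, as $\Ext^1(\fm^t,R)=0$.
Since $Z\subseteq\fm F$, it follows that $Z$ has no nonzero free summand.

By $(2.3$b$)$, the modules $Z\oplus R^2$ and $G\oplus R^2$ are the middle terms
of $\sh N$-type resolutions of twists of the ideals of two curves $C$ and $C'$.
After a common twist we have $\sh N_0=\sh Z$, and conditions 1)--3) hold with
$\sh E_1$ dissoci\'e, $r=1$ and $\ell=2$. However, the Rao modules of $C$ and
$C'$ are twists of the two modules displayed above, and these have different
lengths. A link replaces the Rao module of a curve by a twist of its $k$-dual
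\cite[5.3.1]{M}, and so preserves its length. Hence no chain of links joins $C$
to $C'$.

\end{document}
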